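\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Exact resilience of conflict-free Hamilton cycles]{Exact resilience of rainbow and conflict-free\\ Hamilton cycles in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are absolute constants $c,\mu>0$ with the following property. If $G$ is an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta\le cpn$, and $H\subseteq G$ is spanning with $\delta(H)\ge pn/2+\beta+p$, then $H$ has a rainbow Hamilton cycle under every globally $\mu pn$-bounded colouring. The degree condition is sharp, as a subgraph of minimum degree $pn/2+\beta$ may be disconnected. Aigner-Horev, Hefetz and Person obtained the same conclusion for $\delta(H)\ge(1/2+\eps)pn$, with $c$ and $\mu$ depending on $\eps$.

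More generally, we allow forbidden sets of edges of arbitrary sizes, with no codegree condition, and construct an $O(1/(pn))$-spread measure on the Hamilton cycles avoiding them. Counting and percolation results follow at the same threshold. The general theorem needs only upper bounds on edge densities and applies to every large Dirac graph.
\end{abstract}
\maketitle

\section{Introduction}

By Dirac's theorem, every graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian; such graphs are called \emph{Dirac graphs}. The study of \emph{local resilience}, initiated by Sudakov and Vu~\cite{SV}, replaces $K_n$ by a sparse host and asks which minimum degree forces a spanning subgraph of that host to be Hamiltonian. Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} suggested that, asymptotically, the same degree should force a \emph{rainbow} Hamilton cycle, meaning one with no repeated colour, provided that the colour classes are small. A colouring is \emph{globally $b$-bounded} if no colour is used on more than $b$ edges. We determine the degree threshold for this problem over pseudorandom hosts, with no asymptotic error term.

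Write $e_G(U,W)$ for the number of pairs $(u,w)\in U\times W$ with $uw\in E(G)$, and $e_G(U)$ for the number of edges inside $U$. Throughout, $p\in(0,1]$ and $\beta\ge0$. A graph $G$ is \emph{$(p,\beta)$-bijumbled} if
$$
\bigl|e_G(U,W)-p|U||W|\bigr|\le\beta\sqrt{|U||W|}\qquad\text{for all }U,W\subseteq V(G).
$$
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph of order $n$ whose non-trivial eigenvalues are at most $\lambda$ in absolute value.

\medskip\noindent
\textbf{Resilience in random and pseudorandom graphs.}
Lee and Sudakov~\cite{LS} showed that minimum degree $(1/2+\eps)pn$ asymptotically almost surely (a.a.s.) forces Hamiltonicity in $\mathbb G(n,p)$ when $pn/\log n$ is large. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that $(n,d,\lambda)$-graphs are Hamiltonian once $d/\lambda$ exceeds an absolute constant. Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e and Sudakov~\cite{DKLMPS} extended this to spanning subgraphs of minimum degree $(1/2+\eps)d$. Their proof needs $d/\lambda$ to be a tower-type function of $1/\eps$. They showed that $d/\lambda=\Omega(1/\eps)$ is necessary and asked for the optimal dependence.

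\medskip\noindent
\textbf{Colourings and conflicts in dense graphs.}
Albert, Frieze and Reed~\cite{AFR} found Hamilton cycles in $K_n$ that avoid prescribed pairs of edges, when each edge lies in at most $\mu n$ such pairs. Several related statements are known at the exact threshold $n/2$. Krivelevich, Lee and Sudakov treated forbidden pairs of incident edges~\cite{KLS17} and percolation at rate $O(\log n/n)$~\cite{KLS14}, whilst Coulson and Perarnau~\cite{CP} treated globally $\mu n$-bounded colourings. In each case the constant is absolute.

\medskip\noindent
\textbf{Conflicts and spread in sparse graphs.}
A random subgraph $F$ of $H$, or its law, is \emph{$q$-spread} if $\PP[S\subseteq E(F)]\le q^{|S|}$ for all $S\subseteq E(H)$. Rainbow Hamilton cycles in $\mathbb G(n,p)$ itself were found in~\cite{KLS16}. The work closest to ours is that of Aigner-Horev, Hefetz and Person~\cite{AHP}, which answered the question posed in~\cite{CKPY}. They considered a spanning subgraph $H$ of a $(p,\beta)$-bijumbled graph with
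$$
\delta(H)\ge(1/2+\eps)pn\qquad\text{and}\qquad\beta\le c(\eps)pn,
$$
in which each edge conflicts with at most $\mu(\eps)pn$ others. For large $pn$, they constructed an $L(\eps)/(pn)$-spread measure on the conflict-free Hamilton cycles of $H$. All three constants are derived from those of~\cite{DKLMPS} and degenerate as $\eps\to0$.

\subsection{Our results}
Our first result removes $\eps$ from the degree condition and from the constants.

\begin{theorem}[Exact rainbow resilience]\label{thm:rainbow}
There are absolute constants $c,\mu>0$ such that the following holds. Let $G$ be an $n$-vertex $(p,\beta)$-bijumbled graph with $\beta\le cpn$, and let $H\subseteq G$ be spanning with
$$
\delta(H)\ge\frac{pn}2+\beta+p.
$$
Then $H$ has a rainbow Hamilton cycle under every globally $\mu pn$-bounded colouring.
\end{theorem}

\begin{corollary}[Spectral and random hosts]\label{cor:hosts}
There are absolute constants $c,\mu,C_1>0$ such that the following hold.
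\begin{enumerate}
\item In an $(n,d,\lambda)$-graph with $\lambda\le cd$, every spanning subgraph of minimum degree at least $(d+\lambda)/2+1$ has a rainbow Hamilton cycle under every globally $\mu d$-bounded colouring.
\item If $pn\ge\log n$, then a.a.s.\ every spanning subgraph of $\mathbb G(n,p)$ of minimum degree at least $pn/2+C_1\sqrt{pn}$ has a rainbow Hamilton cycle under every globally $\mu pn$-bounded colouring.
\end{enumerate}
\end{corollary}

Since $\lambda\ge1$, the first part also shows that the optimal dependence asked for in~\cite{DKLMPS} is $\Theta(1/\eps)$. Neither the summand $p$ in Theorem~\ref{thm:rainbow} nor the summand $1$ in Corollary~\ref{cor:hosts} can be dropped.

\begin{proposition}[Sharpness]\label{prop:sharp}
There is an absolute constant $C_2$ such that the following holds. Let $n$ be a large multiple of $4$, and let $r,b$ be positive integers with $C_2\sqrt r\le b\le r\le n/8$. Set $d=2r+b$, $p=2r/n$ and $\lambda=\beta=b$. Then some $(p,\beta)$-bijumbled $(n,d,\lambda)$-graph has a disconnected spanning subgraph which is regular of degree $pn/2+\beta=(d+\lambda)/2$.
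\end{proposition}

Our main theorem is more general in both the graph and the conflicts.

\begin{definition}[Upper-jumbled graphs]
A graph $H$ is \emph{$(p,\beta)$-upper-jumbled} if
\begin{equation}\label{eq:upper}
e_H(U,W)\le p\bigl(|U||W|-|U\cap W|\bigr)+\beta\sqrt{|U||W|}\qquad\text{for all }U,W\subseteq V(H).
\end{equation}
\end{definition}

The first term on the right is the expected count in $\mathbb G(n,p)$. Subgraphs of $(p,\beta)$-bijumbled graphs are $(p,\beta+p)$-upper-jumbled, and every graph is $(1,0)$-upper-jumbled.

\begin{definition}[Conflict systems]
A \emph{conflict system} over $H$ is a family $\Gamma$ of subsets of $E(H)$, each of size at least two. It is \emph{$b$-bounded} if
$$
\sum_{S\in\Gamma:\,e\in S}b^{1-|S|}\le1\qquad\text{for every }e\in E(H).
$$
A subgraph is \emph{$\Gamma$-free} if it contains no member of $\Gamma$.
\end{definition}

When all conflicts have size $j$, boundedness says that each edge lies in at most $b^{j-1}$ of them. The case $j=2$ is the setting of~\cite{AHP}.

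\begin{theorem}[Conflict-free Hamilton cycles at the exact threshold]\label{thm:main}
There are absolute constants $c,\mu,L>0$ such that the following holds. Let $H$ be an $n$-vertex $(p,\beta)$-upper-jumbled graph with
$$
\beta+1\le cpn\qquad\text{and}\qquad\delta(H)\ge\frac{pn}2+\beta.
$$
For every $\mu pn$-bounded conflict system $\Gamma$ over $H$, the $\Gamma$-free Hamilton cycles of $H$ support an $L/(pn)$-spread probability measure.
\end{theorem}

\begin{corollary}[Counting and percolation]\label{cor:count}
Under the hypotheses of Theorem~\ref{thm:main}, $H$ has at least $(pn/L)^n$ $\Gamma$-free Hamilton cycles. If its edges are kept independently with probability at least $C_3\log n/(pn)$, for an absolute constant $C_3$, then a.a.s.\ one of these cycles survives.
\end{corollary}

Theorem~\ref{thm:main} contains the main theorem of~\cite{AHP}. For $p=1$ and $\beta=0$ it applies to all large Dirac graphs, and so it also contains the results of~\cite{CP,KLS14,KLS17} mentioned above. The orders of magnitude of the conflict bound and of the spread are optimal. Indeed, $e(H)\le pn^2$, so some globally $2pn$-bounded colouring uses fewer than $n$ colours, and under any measure on Hamilton cycles some edge has probability at least $1/(pn)$.

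We do not determine the best values of $c$, $\mu$ and $L$. Allowing an arbitrary constant $c$ would include the conjecture that regular graphs of large degree with any fixed relative spectral gap are Hamiltonian; see~\cite{BJ,Muy} for the case of polylogarithmic degree.

\subsection{Methodology}
In the proofs of Theorem~\ref{thm:main} and its ingredients, we write
$$
d=pn\qquad\text{and}\qquad t=\lfloor d/10^4\rfloor,
$$
and $V$ denotes the vertex set. The notation $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$. The parameter $K$ is an integer. Note that $\beta+1\le cd$ implies $n\ge d\ge1/c$.

We adopt from~\cite{AHP} the strategy of passing to a conflict-free subgraph of constant degree, called a carrier, by conditioning a percolation with the local lemma. Passing to degree $K$ perturbs relative degrees by roughly $K^{-1/2}$. Hence, with $K$ absolute, the Dirac condition is lost, and the criterion of~\cite{DKLMPS} used in~\cite{AHP} is unavailable. We use the exact degree condition \emph{before} percolating, and proceed in three steps.
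\begin{enumerate}
\item \emph{Structure.} Either $H$ has many edges between any two sets of size nearly $n/2$, or it is close to disconnected, or it is close to bipartite. This trichotomy is familiar for Dirac graphs~\cite{CP,KLS14}. In the last two cases we extract subgraphs of small maximum degree whose edges can join, or balance, the two sides.
\item \emph{Conditioning.} We construct a carrier that keeps large matchings in these subgraphs, even though they may have only $O(d)$ edges.
\item \emph{Completion.} We show that the carrier is Hamiltonian, although its minimum degree may be below $K/2$.
\end{enumerate}

\begin{definition}[Carriers]
A graph $F$ on $n\ge K$ vertices is a \emph{$(K,\eta)$-carrier} if $\Delta(F)\le K^{3/2}$ and, for all vertex sets $Z,U,W$,
\begin{align}
e_F(Z)&\le(12|Z|/n+\eta)K|Z|,\label{eq:small}\\
e_F(U,W)&\le K|U||W|/n+\eta Kn.\label{eq:large}
\end{align}
\end{definition}

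\begin{theorem}[Carriers with prescribed matchings]\label{thm:carrier}
Let $c,\mu\ll1/K\ll\eta\ll1$. Let $H$ be an $n$-vertex $(p,\beta)$-upper-jumbled graph with $\beta+1\le cd$, and let $\Gamma$ be a $\mu d$-bounded conflict system over $H$. Let $H_0\subseteq H$ be spanning with $\delta(H_0)\ge sd$, where $\eta\le s\le1$. Let $X_1,X_2\subseteq H$ be possibly empty subgraphs of maximum degree at most $4t$. Then there is a $3K/d$-spread random spanning subgraph $F\subseteq H$ which is always a $\Gamma$-free $(K,\eta)$-carrier with the following properties.
\begin{itemize}
\item[(F1)] $\delta(F\cap H_0)\ge(s-\eta)K$.
\item[(F2)] $e_F(U,W)\ge(K/d)e_H(U,W)-\eta Kn$ for all $U,W\subseteq V$.
\item[(F3)] If $e(X_i)\ge t/2$, then $F\cap X_i$ has a matching of size at least $e(X_i)/(200t)$.
\end{itemize}
\end{theorem}

\subsection{Organisation}
Section~\ref{sec:deduce} states the remaining ingredients and deduces our results from them. Section~\ref{sec:structure} analyses the structure of $H$, Section~\ref{sec:carrier} constructs the carriers, and Section~\ref{sec:ham} proves the Hamiltonicity criteria for them. Proposition~\ref{prop:sharp} is proved in Appendix~\ref{app:sharp}.

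\section{From carriers to the exact threshold}\label{sec:deduce}

\subsection{The ingredients}
The first lemma is the only place where the exact degree condition is used. Given a partition $V=A\cup B$, the edges of $H[A,B]$ are called \emph{cross edges}.

\begin{lemma}[Structure at the threshold]\label{lem:structure}
Let $c\ll\alpha\ll1$, and let $H$ satisfy the hypotheses of Theorem~\ref{thm:main}. Then one of the following holds.
\begin{itemize}
\item[(I)] $e_H(U,W)\ge\alpha dn$ whenever $|U|,|W|\ge(1/2-\alpha)n$.
\item[(II)] There is a partition $V=A\cup B$ with $|A|,|B|\ge n/3$ and $\delta(H[A]),\delta(H[B])\ge d/5$, such that
\begin{equation}\label{eq:full}
e_H(U,W)\ge p|U||W|-\sqrt\alpha\,dn
\end{equation}
whenever $U,W\subseteq A$ or $U,W\subseteq B$. Moreover, $H[A,B]$ contains either two vertex-disjoint subgraphs with $t$ edges each, or a subgraph with at least $400t$ edges and maximum degree at most $4t$.
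\item[(III)] There is a partition $V=A\cup B$ with $0\le k:=|A|-|B|\le\sqrt\alpha\,n$ and $\delta(H[A,B])\ge t$, such that~\eqref{eq:full} holds whenever $U\subseteq A$ and $W\subseteq B$. Moreover, if $k\ge1$, then some $X\subseteq H[A]$ satisfies
$$
\Delta(X)\le4t,\qquad e(X)\ge t/2,\qquad e(X)>400t(k-1).
$$
\end{itemize}
\end{lemma}

The next two lemmata provide Hamilton cycles in cases (I) and (III), respectively.

\begin{lemma}[Non-extremal carriers]\label{lem:nonextremal}
Let $1/K\ll\eta\ll\alpha\ll1$. Let $F$ be an $n$-vertex $(K,\eta)$-carrier with $\delta(F)\ge(1/2-\eta)K$, such that $e_F(U,W)\ge\alpha Kn/2$ whenever $|U|,|W|\ge(1/2-\alpha)n$. Then $F$ is Hamiltonian.
\end{lemma}

\begin{lemma}[Cycles through prescribed pairs]\label{lem:pair}
Let $\eps\ll\zeta\le1$ and $1/K\ll\eta\ll\eps,\sigma$. Let $A,B$ be disjoint vertex sets in an $n$-vertex $(K,\eta)$-carrier $F$, with $m:=|B|\ge\sigma n$. Let $M$ be a set of disjoint pairs of vertices of $A$, not necessarily edges, with $|M|=|A|-|B|\le\eps m$. Suppose that
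\begin{itemize}
\item[(i)] in $F[A,B]$, every vertex has at least $\zeta Km/n$ neighbours outside $V(M)$;
\item[(ii)] $e_F(U,W)>0$ for all $U\subseteq A$ and $W\subseteq B$ with $|U|,|W|\ge\eps m$.
\end{itemize}
Then $F[A,B]\cup M$ has a Hamilton cycle containing $M$.
\end{lemma}

We rely on the Hamilton-connectedness of expanders~\cite[Theorem~7.1]{DMMPS} and on its bipartite counterpart~\cite[Theorem~4.1]{DKLMPS}, in the following form.

\begin{theorem}[\cite{DKLMPS,DMMPS}]\label{thm:expander}
There is an absolute constant $C\ge10$ such that the following hold whenever $1\le h\le m/C$.
\begin{itemize}
\item[(a)] Suppose that, in an $m$-vertex graph, every set $U$ with $|U|\le h$ has at least $C|U|$ neighbours outside $U$, and any two disjoint sets of size at least $h$ are joined by an edge. Then any two vertices are the ends of a Hamilton path.
\item[(b)] Suppose that, in a bipartite graph with parts of size $m$, every subset $U$ of a part with $|U|\le h$ has at least $C|U|$ neighbours, and any two sets of size at least $h$ in opposite parts are joined by an edge. Then any two vertices in opposite parts are the ends of a Hamilton path.
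\end{itemize}
\end{theorem}

The cited statements ask for expansion of all sets up to a fixed small proportion of the vertices. This follows from our hypotheses when $C$ is large, since a set of size at least $h$ is adjacent to all but at most $h$ of the other vertices in (a), or of the opposite part in (b). We fix $C$ and set $\Lambda=26(C+2)^2$. Two elementary tools are used repeatedly.

\begin{lemma}[Expansion]\label{lem:expansion}
Let $F$ be an $n$-vertex $(K,\eta)$-carrier, let $\gamma\ge\Lambda\eta$, and let $U$ be a vertex set with $|U|\le\gamma n/\Lambda$. For each $u\in U$, let $N(u)$ be a set of at least $\gamma K$ neighbours of $u$. Then $N(U):=\bigcup_{u\in U}N(u)$ has size at least $(C+1)|U|$. Moreover, two vertices can be chosen from each $N(u)$ so that all chosen vertices are distinct.
\end{lemma}

\begin{proof}
If the first assertion fails, then $Z=U\cup N(U)$ has fewer than $(C+2)|U|$ vertices. By~\eqref{eq:small},
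$$
\gamma K|U|/2\le e_F(Z)<13(C+2)^2\gamma K|U|/\Lambda,
$$
a contradiction. The first assertion applies to all subsets of $U$, so Hall's theorem gives the second.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Let $K$ be large, and let $\mathcal N$ be a family of subsets of a finite set in which each element lies in at most $K^2$ members. Given a probability vector $(\pi_i)$ with at most five entries, there is a partition $(V_i)$ of the ground set with
$$
\bigl||N\cap V_i|-\pi_i|N|\bigr|\le K^{-1/3}(|N|+K)\qquad\text{for all $i$ and all }N\in\mathcal N.
$$
\end{lemma}

\begin{proof}
Cut each $N$ into at most $|N|/K+1$ pieces of size at most $K$, and assign the elements independently according to $(\pi_i)$. By Hoeffding's inequality, a piece deviates from its mean by more than $K^{2/3}$ in some part with probability at most $10\exp(-2K^{1/3})$. Each piece meets at most $K^3$ others, so the symmetric local lemma applies.
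\end{proof}

\subsection{Conflict-free Hamiltonicity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose absolute constants
$$
c,\mu\ll1/K\ll\eta\ll\alpha\ll\eps\ll1
$$
and set $L=3K$. In each case of Lemma~\ref{lem:structure}, we apply Theorem~\ref{thm:carrier} so that every outcome $F$ is Hamiltonian. Selecting one Hamilton cycle from each outcome then proves the theorem, because spread and $\Gamma$-freeness pass to subgraphs. Any $X_i$ that is not specified is empty. Observe that if $|U|,|W|\ge\eps n/3$ and~\eqref{eq:full} holds, then (F2) gives
\begin{equation}\label{eq:joined}
e_F(U,W)\ge(\eps^2/9-\sqrt\alpha-\eta)Kn>0.
\end{equation}

\emph{Case (I).} Take $H_0=H$ and $s=1/2$. By (F1) and (F2), Lemma~\ref{lem:nonextremal} applies to $F$.

\emph{Case (II).} Take $H_0=H[A]\cup H[B]$ and $s=1/5$, and let the $X_i$ be the one or two subgraphs of $H[A,B]$ provided. By (F3), $F$ has two disjoint cross edges. Both $F[A]$ and $F[B]$ have minimum degree at least $K/6$. By Lemma~\ref{lem:expansion} and~\eqref{eq:joined}, Theorem~\ref{thm:expander}(a) applies to each of them with $h=\eps n$. Hamilton paths of the two sides complete the two cross edges to a Hamilton cycle.

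\emph{Case (III).} Take $H_0=H[A,B]$ and $s=t/d$, and take $X_1=X$ if $k\ge1$. Then $\delta(F[A,B])\ge8\cdot10^{-5}K$. By (F3), $F[A]$ has a matching $M_0$ with $|M_0|\ge2k-1$; we take $M_0=\varnothing$ if $k=0$.

Partition $V$ into blocks, namely the edges of $M_0$ and the remaining single vertices. For each vertex $v$, let $N_v$ be the set of blocks containing a neighbour of $v$ in $F[A,B]$. Then $|N_v|\ge4\cdot10^{-5}K$, and each block lies in at most $2K^{3/2}$ of these sets. Lemma~\ref{lem:split} splits the blocks into two classes, each containing at least $10^{-5}K$ members of every $N_v$. One class contains $k$ edges of $M_0$; call this matching $M$. The other class verifies hypothesis (i) of Lemma~\ref{lem:pair} with $\zeta=10^{-5}$, and~\eqref{eq:joined} verifies (ii). As $k\le\sqrt\alpha\,n\le\eps|B|$, that lemma applies with $\sigma=1/3$. The resulting cycle lies in $F$, since $M\subseteq E(F)$.
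\end{proof}

\subsection{Colourings, counting and percolation}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
Bijumbledness gives $\beta\ge p$ when applied to a single vertex, and $\beta\ge1-p$ when applied to the ends of an edge. Hence $\beta+p+1\le4\beta$. After dividing $c$ by four, Theorem~\ref{thm:main} applies with $\beta+p$ in place of $\beta$. Take the pairs of equally coloured edges as the conflicts.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hosts}]
Subtract $p=(d-\lambda)/n$ from every entry of the adjacency matrix of an $(n,d,\lambda)$-graph. This changes the eigenvalue $d$ to $\lambda$ and preserves the others, so the graph is $(p,\lambda)$-bijumbled. Moreover, $pn/2+\lambda=(d+\lambda)/2$.

For $pn\ge\log n$, the adjacency matrix of $\mathbb G(n,p)$ is a.a.s.\ within $O(\sqrt{pn})$ of its mean in operator norm~\cite[Theorem~5.2]{LR}. The graph is then $(p,O(\sqrt{pn}))$-bijumbled. In both cases Theorem~\ref{thm:rainbow} applies, after adjusting the constants.
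\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The measure of Theorem~\ref{thm:main} gives each cycle mass at most $(L/(pn))^n$, which proves the count. Frankston, Kahn, Narayanan and Park~\cite[Theorem~1.6 and Remark~2.2]{FKNP} proved that if a family of $n$-sets supports a $q$-spread measure, then sampling the ground set at rate $O(q\log n)$ a.a.s.\ produces a member. This proves the second assertion.
\end{proof}

\section{Structure at the threshold}\label{sec:structure}

This section is devoted to Lemma~\ref{lem:structure}. All implicit constants are absolute. Suppose that (I) fails, and choose $U,W$ of size $\lceil(1/2-\alpha)n\rceil\le n/2$ with $e_H(U,W)<\alpha dn$. Put $I=U\cap W$, $Y=V\setminus(U\cup W)$ and $x=|I|/n$. Then $|Y|\le(x+2\alpha)n$ and $e_H(I,U\cup W)\le2\alpha dn$. Summing the degrees over $I$ and applying~\eqref{eq:upper} to $(I,Y)$ gives
$$
x/2\le2\alpha+x(x+2\alpha)+c\le x^2+4\alpha.
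$$
Consequently, $x\le16\alpha$ or $x\ge1/2-16\alpha$.

In both cases, \eqref{eq:full} will follow from the next observation. If $U'\subseteq P$ and $W'\subseteq Q$, then applying~\eqref{eq:upper} to $(P\setminus U',Q)$ and $(U',Q\setminus W')$ gives
\begin{equation}\label{eq:deficit}
e_H(U',W')-p|U'||W'|\ge e_H(P,Q)-p|P||Q|-2\beta n.
\end{equation}

\subsection{Nearly disconnected graphs}
Suppose that $x\le16\alpha$. The partition into $U\setminus W$ and $W\cup Y$ has sides of size $(1/2+O(\alpha))n$. It has at most $e_H(U,W)+e_H(V,Y)=O(\alpha)dn$ cross edges. As long as some vertex has fewer than $d/5$ neighbours on its own side, move it across. Each move lowers the number of cross edges by at least $d/10$, so there are $O(\alpha)n$ moves.

The final partition $A\cup B$ has the sizes and degrees required in (II). Both $e_H(A,A)$ and $e_H(B,B)$ are at least $(1/4-O(\alpha))dn$, so~\eqref{eq:deficit} yields~\eqref{eq:full}.

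Fix any vertex $v$. Let $A'$ be the smaller of $A\setminus\{v\}$ and $B\setminus\{v\}$, and put $a=|A'|\le(n-1)/2$. By~\eqref{eq:upper},
$$
e_H(A',A'\cup\{v\})\le pa^2+\beta(a+1/2).
$$
The number of cross edges avoiding $v$ is therefore at least
$$
a(pn/2+\beta)-pa^2-\beta(a+1/2)\ge pa/2-\beta/2\ge d/5\ge400t.
$$
If $\Delta(H[A,B])\le4t$, this proves (II). Otherwise, let $v$ lie in more than $4t$ cross edges. Choose $t$ cross edges avoiding $v$, and then $t$ cross edges at $v$ disjoint from all of these. Again (II) holds.

\subsection{Nearly bipartite graphs}
Suppose that $x\ge1/2-16\alpha$. As $e_H(I,I)<\alpha dn$, the partition into $I$ and its complement has at least $(1/4-O(\alpha))dn$ cross edges. No partition has more than $dn/4+\beta n/2$. As long as some vertex has fewer than $d/5$ neighbours on the opposite side, move it across. Each move gains at least $d/10$ cross edges, so there are $O(\alpha)n$ moves. We obtain a partition $A_0\cup B_0$ with
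$$
\delta(H[A_0,B_0])\ge d/5,\qquad e_H(A_0,B_0)\ge(1/4-O(\alpha))dn,
$$
and $0\le k_0:=|A_0|-|B_0|=O(\alpha)n$.

We would like to move vertices of high internal degree out of the larger side. In a sparse graph, this may deprive other vertices of all their cross edges, so we repair the partition as we go. Starting from $(A,B)=(A_0,B_0)$, apply the following rules for as long as possible.
\begin{enumerate}
\item If some vertex has fewer than $t$ neighbours on the opposite side, move it across.
\item If rule (1) does not apply, $|A|>|B|$, and some vertex of $A$ has more than $4t$ neighbours in $A$, move that vertex to $B$.
\end{enumerate}
A vertex entering $A$ has fewer than $t$ neighbours there, and a vertex leaving $A$ has more than $t$. Thus $e_H(A)-t|A|$ decreases with each move, and the process stops.

\medskip\noindent
\emph{Few vertices move.}
At any given time, let $Z$ be the set of vertices moved so far, and let $Z'$ be the set of vertices with at least $t$ neighbours in $Z$. Every vertex has more than $4t$ neighbours on the opposite side at the start, and also just after each of its own moves. Hence every vertex moved by rule (1) belongs to $Z'$. In particular, each vertex of $Z\setminus Z'$ has moved exactly once, from $A_0$ to $B$.

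Suppose that $0<|Z|\le\sqrt\alpha\,n$. Then $p|Z|\le t/2$, and $t|Z'|\le e_H(Z,Z')$ together with~\eqref{eq:upper} gives
\begin{equation}\label{eq:Zprime}
|Z'|\le(2\beta/t)^2|Z|\le10^{-4}|Z|.
\end{equation}
The first move is by rule (2). Just after the latest such move we had $|A|\ge(n-1)/2$, and only vertices of $Z'$ have moved since. Therefore
\begin{equation}\label{eq:Asize}
(n-1)/2-|Z'|\le|A|\le|A_0|-|Z|+2|Z'|.
\end{equation}
By~\eqref{eq:Zprime} and~\eqref{eq:Asize}, $|Z|\le k_0+1$. Since $Z$ grows one vertex at a time and $k_0+2\le\sqrt\alpha\,n$, these estimates hold throughout the process.

Consequently, the final partition has sides of size $(1/2+O(\alpha))n$. It has at least $e_H(A_0,B_0)-e_H(Z,V)\ge(1/4-O(\alpha))dn$ cross edges, so~\eqref{eq:deficit} yields~\eqref{eq:full}. Rule (1) ensures that $\delta(H[A,B])\ge t$.

\medskip\noindent
\emph{Edges in the larger side.}
If $|A|=|B|$, we are done. If $k=|A|-|B|\ge1$, take $X=H[A]$. Rule (2) gives $\Delta(X)\le4t$, and
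$$
2e(X)\ge|A|(pn/2+\beta)-p|A||B|-\beta|A|=p|A|k/2\ge dk/4.
$$
Thus $e(X)\ge1250tk$, as required.

Finally, suppose that $k=|B|-|A|\ge1$. Then $Z\ne\varnothing$, and $k-1\le2|Z'|$ by~\eqref{eq:Asize}. Each vertex of $Z\setminus Z'\subseteq B$ has at least $d/5-t\ge t$ neighbours in $B_0\setminus Z\subseteq B$. Select $t$ such edges at each of these vertices, and discard those ending in $Z'$. The resulting graph $X\subseteq H[B]$ has maximum degree at most $t$, by the definition of $Z'$. Since $e_H(Z,Z')\le(p|Z'|+\beta)|Z|\le t|Z|/10$, we have
$$
e(X)\ge t|Z\setminus Z'|-e_H(Z,Z')\ge t|Z|/2>800t|Z'|\ge400t(k-1).
$$
Interchanging the names of the sides gives (III). This completes the proof of Lemma~\ref{lem:structure}.\qed

\section{Carriers with prescribed matchings}\label{sec:carrier}

We now prove Theorem~\ref{thm:carrier}. The flow argument, the use of opposite monotonicities, and the counting of trees are adapted from~\cite{AHP}. Here, every increasing bad event is the containment of a fixed edge set. This lets us protect edge sets other than stars and handle conflicts of any size. Densities between large sets are controlled afterwards, using spread alone.

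We use the following combination of the lopsided local lemma~\cite{ES} with Harris' inequality, which is proved in~\cite[Section~3]{AHP}; see also~\cite{HSS}.

\begin{lemma}\label{lem:lll}
Let $R$ be a random subset of a finite set whose elements are included independently. Let $(B_i)$ be finitely many events, each designated increasing or decreasing, where $B_i$ is determined by $R\cap T_i$. Write $i\sim j$ if $B_i$ and $B_j$ have opposite types and $T_i\cap T_j\ne\varnothing$. Suppose that $x_i\in(0,1)$ and $\PP[B_i]\le x_i\prod_{j\sim i}(1-x_j)$ for every $i$. Then the event $\mathcal E$ that no $B_i$ occurs has positive probability. Moreover, for every set $S$,
$$
\PP[S\subseteq R\mid\mathcal E]\le\PP[S\subseteq R]\prod_j(1-x_j)^{-1},
$$
where the product is over the decreasing events $B_j$ with $T_j\cap S\ne\varnothing$.
\end{lemma}

Set $\kappa=\eta/100$, $D=2/\kappa$ and $\theta=K/d<1/2$.

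\subsection{Bounding the degrees}
Let $r=\lceil(s-2\kappa)d\rceil\le d$. Take left and right copies of $V$, with an arc of capacity one from the left copy of $u$ to the right copy of $w$ whenever $uw\in E(H_0)$. Join a source to every left vertex with capacity $r$, and every right vertex to a sink with capacity $\lceil d/\kappa\rceil$. A cut with left set $U$ and right set $W$ on the source side has capacity
$$
r(n-|U|)+e_{H_0}(U,V\setminus W)+\lceil d/\kappa\rceil|W|.
$$
If $|W|\ge\kappa|U|$, the last term is at least $r|U|$. Otherwise, by~\eqref{eq:upper}, the middle term is at least $(sd-\kappa d-\beta)|U|\ge r|U|$. So there is an integral flow of value $rn$. The edges that it uses form a spanning subgraph $J_0\subseteq H_0$ with all degrees between $r$ and $r+\lceil d/\kappa\rceil$.

Let $Q$ be the set of vertices of degree greater than $2d$ in $H$. From
$$
2d|Q|\le e_H(Q,V)\le d|Q|+\beta\sqrt{|Q|n}
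$$
we obtain $|Q|\le c^2n$ and $e_H(Q,V)\le2c^2dn$. Hence $J=J_0\cup X_1\cup X_2\cup(H-Q)$ satisfies
\begin{equation}\label{eq:J}
\Delta(J)\le Dd\qquad\text{and}\qquad e(H)-e(J)\le2c^2dn.
\end{equation}

\subsection{Conditioning the percolation}
Let $R$ contain each edge of $J$ independently with probability $\theta$.

\medskip\noindent
\emph{Protected sets.}
For each $i$ with $e(X_i)\ge t/2$, partition $E(X_i)$ into sets of size between $t/2$ and $t$. Let $\mathcal P$ consist of these sets, together with the set of edges at $v$ in $J$ and the set of edges at $v$ in $J_0$, for every vertex $v$. Each edge lies in at most six members of $\mathcal P$, and each member has size at most $Dd$. For $P\in\mathcal P$, consider the decreasing event
$$
B_P=\{|R\cap P|<\theta|P|-\kappa K\}.
$$
Chernoff's inequality gives $\PP[B_P]\le\exp(-\kappa^2K/(2D))\le\kappa/24$.

\medskip\noindent
\emph{Forbidden sets.}
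Put $g(z)=(12z/n+\eta)K$ and $j_z=\lceil g(z)z/2\rceil$. Let $\mathcal S$ consist of the following subsets of $E(J)$:
\begin{itemize}
\item[(a)] the members of $\Gamma$ contained in $E(J)$;
\item[(b)] the stars of $J$ with $\lfloor K^{3/2}\rfloor+1$ edges, and the stars of $X_1$ or $X_2$ with $\lceil44\theta t\rceil+1$ edges;
\item[(c)] for each $z\ge2$, the connected subgraphs of $J$ with $z$ vertices and $z-1+j_z$ edges.
\end{itemize}
We claim that
\begin{equation}\label{eq:budget}
\sum_{S\in\mathcal S:\,e\in S}(2\theta)^{|S|}\le\frac{\theta}{2DK}=\frac1{2Dd}\qquad\text{for every }e\in E(J).
\end{equation}
As $2K\mu\le1$, the sets of type (a) contribute at most
$$
2\theta\sum_{S\in\Gamma:\,e\in S}(2K\mu)^{|S|-1}(\mu d)^{1-|S|}\le4K\mu\theta.
$$
In a graph of maximum degree at most $\Delta$, and for $j\ge11\theta\Delta$, the stars with $j+1$ edges that contain $e$ contribute at most
$$
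2\binom\Delta j(2\theta)^{j+1}\le4\theta(2\mathrm e\theta\Delta/j)^j\le4\theta2^{-j}.
$$
Since $\theta t\ge K/(2\cdot10^4)$, type (b) contributes at most $12\theta2^{-K/1000}$.

A set of type (c) containing $e$ consists of a $z$-vertex tree containing $e$ and $j_z$ further edges inside its vertex set $Z$. There are at most $4^z(Dd)^{z-2}$ such trees: choose a rooted plane tree, map its first edge to $e$, and embed the other vertices one at a time. By~\eqref{eq:upper}, $e_J(Z)\le(z/n+c)dz/2$, whereas $j_z\ge6(z/n+c)Kz$. It follows that
$$
\binom{e_J(Z)}{j_z}(2\theta)^{j_z}\le2^{-j_z}\le2^{-\eta Kz/2}.
$$
Thus type (c) contributes at most
$$
\sum_{z\ge2}4^z(Dd)^{z-2}(2\theta)^{z-1}2^{-\eta Kz/2}\le\theta\sum_{z\ge2}\bigl(8DK2^{-\eta K/2}\bigr)^z.
$$
As $\mu\ll1/K\ll\eta$, these three estimates prove~\eqref{eq:budget}.

\medskip\noindent
\emph{Applying the local lemma.}
Give each $B_P$ weight $\kappa/12$. For $S\in\mathcal S$, give the increasing event $\{S\subseteq R\}$ weight $(2\theta)^{|S|}$. By~\eqref{eq:budget}, the neighbours of $B_P$ have total weight at most $1/2$. The corresponding product in Lemma~\ref{lem:lll} is therefore at least $1/2$, which suffices because $\PP[B_P]\le\kappa/24$. The event $\{S\subseteq R\}$ has at most $6|S|$ neighbours, and
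$$
(1-\kappa/12)^6\ge(1+\kappa)^{-1}\ge1/2,
$$
so its condition holds as well. Let $F$ be the spanning subgraph with edge set $R$, conditioned on avoiding all these events. By Lemma~\ref{lem:lll}, $F$ is $(1+\kappa)\theta$-spread.

Every outcome is $\Gamma$-free and has maximum degree at most $K^{3/2}$. It satisfies (F1), since $\theta r-\kappa K\ge(s-3\kappa)K$. If $e(X_i)\ge t/2$, then $F\cap X_i$ has at least $\theta e(X_i)/2$ edges, because $\kappa K\le\theta t/4$. Its maximum degree is at most $45\theta t$, so a maximal matching has at least $e(X_i)/(180t)$ edges. This proves (F3).

If~\eqref{eq:small} failed for some $Z$, then some component of $F[Z]$, of order $z$ say, would have more than $g(|Z|)z\ge g(z)z\ge z-1+j_z$ edges. It would then contain a set of type (c). Hence~\eqref{eq:small} holds.

\subsection{Densities from spread}
Fix $U,W\subseteq V$, and let $b_e\in\{0,1,2\}$ be the multiplicity of the edge $e$ in $e_H(U,W)$. Expanding the product below, and using spread and $\mathrm e^{\kappa b_e}-1\le(1+2\kappa)\kappa b_e$, we obtain
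\begin{align*}
\EE\,\mathrm e^{\kappa e_F(U,W)}
&=\EE\prod_{e\in E(H)}\bigl(1+(\mathrm e^{\kappa b_e}-1)\mathbf 1_{e\in E(F)}\bigr)\\
&\le\exp\bigl((1+\kappa)(1+2\kappa)\kappa\theta e_H(U,W)\bigr)
\le\exp\bigl(\kappa\theta e_H(U,W)+8\kappa^2Kn\bigr).
\end{align*}
The last step uses $\theta e_H(U,W)\le2Kn$. By Markov's inequality and a union bound,
\begin{equation}\label{eq:global}
e_F(U,W)\le\theta e_H(U,W)+10\kappa Kn\qquad\text{for all }U,W\subseteq V
\end{equation}
holds with probability at least $1-4^n\exp(-2\kappa^2Kn)\ge1/2$. Condition on this event as well. Probabilities at most double, so the resulting law is $3\theta$-spread.

Inequalities~\eqref{eq:upper} and~\eqref{eq:global} imply~\eqref{eq:large}. Finally, the protected stars of $J$, together with~\eqref{eq:J} and~\eqref{eq:global}, give
\begin{align*}
e_F(U,W)&=e_F(U,V)-e_F(U,V\setminus W)\\
&\ge\theta e_J(U,V)-\theta e_H(U,V\setminus W)-11\kappa Kn\ge\theta e_H(U,W)-12\kappa Kn.
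\end{align*}
This proves (F2), and with it Theorem~\ref{thm:carrier}.\qed

\section{Hamilton cycles in carriers}\label{sec:ham}

We first deduce Lemma~\ref{lem:nonextremal} from Lemma~\ref{lem:pair}, and then prove the latter.

\subsection{Non-extremal carriers}
We find a single bipartite expander of linear size and cover the rest of the graph by few paths. Two reservoirs then lead the ends of these paths into one side of the expander, where Lemma~\ref{lem:pair} closes the cycle.

\begin{proof}[Proof of Lemma~\ref{lem:nonextremal}]
Choose constants with
$$
1/K\ll\eta\ll\rho\ll\rho_2\ll\rho_1\ll\sigma\ll\omega\ll\eps\ll\alpha.
$$
The minimum degree condition, and~\eqref{eq:large} applied to $(U,V\setminus W)$, give
\begin{equation}\label{eq:half}
e_F(U,W)\ge\Bigl(\frac{|W|}n-\frac12\Bigr)K|U|-2\eta Kn\qquad\text{for all }U,W\subseteq V.
\end{equation}

\medskip\noindent
\textsl{I. An expanding pair.}
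We use the standard device of maximising a weighted density; compare~\cite{PRR}. Among all pairs of disjoint sets $A_0,B_0$ of a common size $m\ge\eps\sigma n$, choose one maximising $\tau m^\omega$, where $\tau=e_F(A_0,B_0)/m^2$. By averaging, some pair of size $\lfloor n/2\rfloor$ has density at least $K/(3n)$. On the other hand, $\tau\le2K/n$ by~\eqref{eq:large}. Hence
$$
\tau\ge K/(3n)\qquad\text{and}\qquad m\ge6^{-1/\omega}\lfloor n/2\rfloor\ge\sigma n.
$$

By maximality, deleting one vertex from each side leaves at most $\tau m^2(1-1/m)^{2-\omega}$ edges, and so removes at least $3\tau m/2$ edges. Each side has a vertex of degree at most $\tau m$ in the pair. Therefore
$$
\delta(F[A_0,B_0])\ge\tau m/2\ge Km/(6n).
$$

By maximality and averaging over subsets of size $\lceil\eps m\rceil$, any $U\subseteq A_0$ and $W\subseteq B_0$ of size at least $\eps m$ have density at most $\eps^{-\omega}\tau$. Suppose that two such sets, of size exactly $\lceil\eps m\rceil$, have no edge between them. Then
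$$
\tau m^2=e_F(A_0\setminus U,B_0)+e_F(U,B_0\setminus W)\le\eps^{-\omega}(1-\eps^2)\tau m^2,
$$
which contradicts $\omega\ll\eps$. Thus any two subsets of $A_0$ and $B_0$, respectively, of size at least $\eps m$ are joined by an edge.

\medskip\noindent
\textsl{II. Two reservoirs.}
Write $\deg(v,S)$ for the number of neighbours of $v$ in $S$, and define
\begin{gather*}
T_1=\{v:\deg(v,A_0)\ge\alpha\sigma K/4\},\qquad T_2=\{v:\deg(v,T_1)\ge\alpha K/4\},\\
Q=\{v:\deg(v,T_2)<\alpha K/2\}.
\end{gather*}
Applying~\eqref{eq:half} to $(A_0,V\setminus T_1)$ gives $|T_1|\ge(1/2-\alpha)n$. Since $e_F(T_1,V\setminus T_2)<\alpha Kn/2$, the hypothesis of the lemma yields $|T_2|>(1/2+\alpha)n$. Applying~\eqref{eq:half} to $(Q,T_2)$ now gives $|Q|\le4\eta n/\alpha$.

Apply Lemma~\ref{lem:split} to the sets $S\in\{V,A_0,B_0,T_1,T_2\}$ and to their intersections with all neighbourhoods. Use the probabilities $\pi_1=\rho_1$, $\pi_2=\rho_2$ and $\pi_3=\pi_4=\alpha/10$, and let $\pi_0$ be the remainder. We obtain a partition $V_0,\dots,V_4$ with $|S\cap V_i|=\pi_i|S|\pm\eta n$ for each of these five sets. With $R_1=T_1\cap V_1$ and $R_2=T_2\cap V_2$, it has the following properties.
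\begin{itemize}
\item[(D1)] Every vertex has at least $K/3$ neighbours in $V_0$.
\item[(D2)] Every vertex outside $Q$ has at least $\rho_2\alpha K/4$ neighbours in $R_2$.
\item[(D3)] Every vertex of $R_2$ has at least $\rho_1\alpha K/8$ neighbours in $R_1$.
\item[(D4)] Every vertex of $R_1$ has at least $\alpha^2\sigma K/80$ neighbours in $A_0\cap V_4$.
\item[(D5)] In $F[A_0,B_0]$, every vertex has at least $\alpha Km/(120n)$ neighbours in $V_3$.
\end{itemize}
Set $q=\lceil5\rho n\rceil$ and $k=|R_1|-|R_2|+q$, so that $\rho_1n/4\le k\le3\rho_1n$. Let $A=A_0\cap(V_3\cup V_4)$. Both $A$ and $B_0\cap(V_3\cup V_4)$ have size $\alpha m/5\pm2\eta n$. Deleting at most $4\rho_1n$ vertices of $V_4$ from the latter set, we obtain a set $B$ with
$$
|A|-|B|=k\qquad\text{and}\qquad\alpha m/6\le|B|\le\alpha m/4.
$$
Let $V^*=V\setminus(A\cup B\cup R_1\cup R_2)$. This set contains $V_0$, so $|V^*|\ge(1-\alpha/4)n$.

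\medskip\noindent
\textsl{III. Covering the exceptional vertices.}
Let $Q^*=Q\cap V^*$. By~\eqref{eq:small}, every subgraph of $F[Q^*]$ has average degree at most $K/12$. So $Q^*$ can be ordered with each vertex having at most $K/12$ earlier neighbours. By (D1), each $u\in Q^*$ has at least $K/4$ neighbours in $V^*$ that are not earlier vertices of $Q^*$. By Lemma~\ref{lem:expansion}, we may choose two of them as the children of $u$, with all children distinct. Each vertex has at most one parent, and parents precede their children in $Q^*$. The edges from parents to children therefore form a forest.

Process $Q^*$ in order. If the edge from $u$ to its parent has been kept, keep the edge to one child of $u$. Otherwise, keep the edges to both children. The kept edges form disjoint paths in $V^*$ which cover $Q^*$, have no end in $Q$, and use at most $3|Q|$ vertices.

\medskip\noindent
\textsl{IV. Covering the rest of $V^*$.}
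Let $V'$ be the uncovered part of $V^*$, and put $n'=|V'|\ge(1-\alpha/3)n$. Set $r=\lfloor\alpha\rho K/2\rfloor$. Form a network on two copies of $V'$ as in Section~\ref{sec:carrier}, using the edges of $F$, with capacity $r$ on all arcs at the source and at the sink. Its cuts have capacities
$$
r(n'-|U|)+r(n'-|W|)+e_F(U,W),\qquad U,W\subseteq V'.
$$
We claim that each is at least $r(n'-\rho n)$. This is clear if $|U|+|W|\le n'+\rho n$. Otherwise, by symmetry, assume that $\rho n\le|U|\le|W|$. If $|U|\ge(1/2-\alpha)n$, then $e_F(U,W)\ge\alpha Kn/2\ge rn$. If not, then $|W|\ge(1/2+2\alpha/3)n$, and~\eqref{eq:half} gives $e_F(U,W)\ge rn$. This proves the claim. An integral flow now yields a digraph on $V'$, supported on edges of $F$, with at least $r(n'-\rho n)$ arcs and all in- and out-degrees at most $r$.

To avoid cycles we use random layers, as in Alon's work on linear arboricity; see~\cite[Section~5.5]{AS}. Let $\ell=\lceil1/\rho\rceil$, and label the vertices independently and uniformly from $\{1,\dots,\ell\}$. Keep the arcs along which the label increases by exactly one. Then discard every kept arc whose tail has out-degree, or whose head has in-degree, greater than $(1+1/\ell)r/\ell$ among the kept arcs.

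An arc is kept with probability $(1-1/\ell)/\ell$. Given this, it is discarded with probability at most $1/\ell$, by Chernoff's inequality. So for some labelling, at least $(1-1/\ell)^2r(n'-\rho n)/\ell$ arcs survive. K\H{o}nig's edge-colouring theorem gives a set of at least
$$
\frac{(1-1/\ell)^2}{1+1/\ell}(n'-\rho n)\ge n'-4\rho n
$$
surviving arcs with distinct tails and distinct heads. Labels increase along these arcs, so they partition $V'$ into at most $4\rho n$ paths, where single vertices count as paths.

Together with Step III, this covers $V^*$ by at most $q$ disjoint paths. Delete edges inside $V'$ until there are exactly $q$. No path has an end in $Q$.

\medskip\noindent
\textsl{V. Closing the cycle.}
By (D2) and Lemma~\ref{lem:expansion}, we can extend each path at both ends by distinct vertices of $R_2$; a one-vertex path receives two neighbours. Add the unused vertices of $R_2$ as one-vertex paths. There are now $|R_2|-q$ paths, with all ends in $R_2$. Repeating this with (D3) and $R_1$ gives $|R_1|-|R_2|+q=k$ paths, with all ends in $R_1$. Finally, use (D4) to extend each path at both ends by distinct vertices of $A_0\cap V_4$. These three uses of Lemma~\ref{lem:expansion} are justified by $\rho\ll\rho_2$, $\rho_2\ll\rho_1$ and $\rho_1\ll\sigma$, respectively.

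We have obtained $k=|A|-|B|$ disjoint paths with ends in $A\cap V_4$, whose interiors partition $V\setminus(A\cup B)$. Let $M$ consist of their pairs of ends. Apply Lemma~\ref{lem:pair} with $1/30$, $6\eps/\alpha$ and $\alpha\sigma/6$ in the roles of $\zeta$, $\eps$ and $\sigma$. Here $k\le3\rho_1n\le(6\eps/\alpha)|B|$, hypothesis (i) follows from (D5), and hypothesis (ii) follows from Step I. Replacing each pair of $M$ by its path gives a Hamilton cycle of $F$.
\end{proof}

\subsection{Cycles through prescribed pairs}
We join the pairs of $M$ into one short path, using the tree-embedding method of Friedman and Pippenger~\cite{FP} together with the removal of unused leaves; see~\cite{DKN}. The idea of making connections that are short on average, so that linearly many can be afforded, appears in~\cite{DKLMPS}.

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
By (i) and Lemma~\ref{lem:split}, we can partition $(A\cup B)\setminus V(M)$ into $Y_1$ and $Y_2$ so that every vertex of $F[A,B]$ has at least $\zeta Km/(3n)$ neighbours in each part. Let $N(U)$ denote the neighbourhood of $U$ in $F[A,B]$, intersected with $Y_1$. Set $h=\lceil4\eps m\rceil$. Since $\eps\ll\zeta$, Lemma~\ref{lem:expansion} gives
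\begin{equation}\label{eq:ten}
|N(U)|\ge10|U|\qquad\text{whenever }U\subseteq A\cup B\text{ and }|U|\le2h.
\end{equation}

\medskip\noindent
\textsl{I. Good forests.}
Consider forests $S$ with $M\subseteq S\subseteq F[A,B]\cup M$ and $V(S)\subseteq V(M)\cup Y_1$, of maximum degree at most three, in which every component contains a pair of $M$. Put $\deg_S(u)=0$ for $u\notin V(S)$, and define
$$
f_S(U)=|N(U)\setminus V(S)|-\sum_{u\in U}\bigl(3-\max\{1,\deg_S(u)\}\bigr).
$$
Call $S$ \emph{good} if $f_S(U)\ge0$ whenever $|U|\le2h$. By~\eqref{eq:ten}, $M$ is good.

Attaching a new leaf $y\in N(\{x\})$ to a vertex $x$ of $S$ changes $f_S(U)$ by
\begin{equation}\label{eq:change}
\mathbf 1_{x\in U}-\mathbf 1_{y\in N(U)}\le0.
\end{equation}
Hence deleting a leaf that lies in $Y_1$ preserves goodness. So does joining leaves of different components by an edge of $F[A,B]$.

We claim that if $S$ is good, $|V(S)|\le25\eps m$, and $x\in V(S)$ has degree at most two, then some leaf can be attached to $x$ with goodness preserved. Call $U$ \emph{tight} if $|U|\le2h$ and $f_S(U)=0$. By~\eqref{eq:ten}, $f_S(U)\ge8|U|-25\eps m$, so tight sets have size at most $h$. As $f_S$ is submodular, the union of two tight sets is tight. Let $T$ be the union of all tight sets avoiding $x$. Since $f_S(T)=0\le f_S(T\cup\{x\})$, there is a vertex $y\in N(\{x\})$ outside $V(S)\cup N(T)$. For this $y$, the change~\eqref{eq:change} vanishes on every tight set. This proves the claim.

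\medskip\noindent
\textsl{II. Merging the paths.}
Suppose that $M\ne\varnothing$, and start with $S=M$. Assume that $S$ is good and consists of $j$ paths with ends in $V(M)$, where $2\le j\le\eps m$. Take two disjoint groups of $\lfloor j/2\rfloor$ paths, and select one end of each of these paths. Let $i$ be least with $\lfloor j/2\rfloor2^i\ge\eps m$. Then $\lfloor j/2\rfloor2^i<2\eps m$ and $2^i<6\eps m/j$.

Using the claim, grow a complete binary tree of depth $i$ from each selected end in the first group, and of depth $i+1$ from each selected end in the second. This adds at most $12\eps m$ vertices. All roots lie in $A$, so the two sets of new leaves lie on opposite sides. By (ii), they are joined by an edge. Add this edge, and repeatedly delete leaves in $Y_1$. The result is a good forest of $j-1$ paths with ends in $V(M)$, and it has $2i+1$ more vertices than $S$.

Since $\sum_{1\le j\le x}\log(x/j)\le x$, the number of vertices added permanently over all these steps is at most
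$$
\sum_{1\le j\le\eps m}\bigl(2\log_2(6\eps m/j)+1\bigr)\le\bigl(2\log_2(6\mathrm e)+1\bigr)\eps m\le10\eps m.
$$
Thus the forest never has more than $24\eps m$ vertices, and every use of the claim is valid. We end with one path containing $M$, with both ends in $A$. Attach one more leaf at an end, to obtain a path $P$ from some $a\in A$ to some $b\in B$. If $M=\varnothing$, let $P=ab$ be any edge of $F[A,B]$.

\medskip\noindent
\textsl{III. Completion.}
The interior of $P$ has exactly $|M|=|A|-|B|$ more vertices in $A$ than in $B$. Deleting it from $F[A,B]$ leaves a balanced bipartite graph with parts of size at least $m/2$, which contains $a$, $b$ and $Y_2$. By the choice of $Y_2$ and Lemma~\ref{lem:expansion}, every subset $U$ of a part with $|U|\le\eps m$ has at least $C|U|$ neighbours in this graph. Together with (ii), this allows us to apply Theorem~\ref{thm:expander}(b), with $\eps m$ in the role of $h$. The resulting Hamilton path from $a$ to $b$, together with $P$, is the required cycle.
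\end{proof}

\begin{thebibliography}{99}

\bibitem{AHP} E.~Aigner-Horev, D.~Hefetz and Y.~Person, \emph{Resilience of rainbow Hamilton cycles in sparse pseudorandom graphs}, arXiv:2609.26655.

\bibitem{AFR} M.~Albert, A.~Frieze and B.~Reed, \emph{Multicoloured Hamilton cycles}, Electron. J. Combin. \textbf{2} (1995).

\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The probabilistic method}, fourth ed., Wiley, 2016.

\bibitem{BJ} D.~Brada\v{c} and O.~Janzer, \emph{Hamiltonicity of regular sublinear expanders}, arXiv:2605.15043.

\bibitem{CGJ} N.~Cook, L.~Goldstein and T.~Johnson, \emph{Size biased couplings and the spectral gap for random regular graphs}, Ann. Probab. \textbf{46} (2018).

\bibitem{CKPY} M.~Coulson, P.~Keevash, G.~Perarnau and L.~Yepremyan, \emph{Rainbow factors in hypergraphs}, J. Combin. Theory Ser. A \textbf{172} (2020).

\bibitem{CP} M.~Coulson and G.~Perarnau, \emph{A rainbow Dirac's theorem}, SIAM J. Discrete Math. \textbf{34} (2020).

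\bibitem{DKLMPS} N.~Dragani\'c, J.~Kim, H.~Lee, D.~Munh\'a Correia, M.~Pavez-Sign\'e and B.~Sudakov, \emph{Hamilton cycles in pseudorandom graphs: resilience and approximate decompositions}, arXiv:2507.22807.

\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich and R.~Nenadov, \emph{Rolling backwards can move you forward: on embedding problems in sparse expanders}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{DMMPS} N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov, \emph{Hamiltonicity of expanders: optimal bounds and applications}, arXiv:2402.06603.

\bibitem{ES} P.~Erd\H{o}s and J.~Spencer, \emph{Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. \textbf{30} (1991).

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. \textbf{194} (2021).

\bibitem{FP} J.~Friedman and N.~Pippenger, \emph{Expanding graphs contain all small trees}, Combinatorica \textbf{7} (1987).

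\bibitem{HSS} B.~Haeupler, B.~Saha and A.~Srinivasan, \emph{New constructive aspects of the Lov\'asz local lemma}, J. ACM \textbf{58} (2011).

\bibitem{KLS14} M.~Krivelevich, C.~Lee and B.~Sudakov, \emph{Robust Hamiltonicity of Dirac graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem{KLS16} M.~Krivelevich, C.~Lee and B.~Sudakov, \emph{Compatible Hamilton cycles in random graphs}, Random Structures Algorithms \textbf{49} (2016).

\bibitem{KLS17} M.~Krivelevich, C.~Lee and B.~Sudakov, \emph{Compatible Hamilton cycles in Dirac graphs}, Combinatorica \textbf{37} (2017).

\bibitem{LS} C.~Lee and B.~Sudakov, \emph{Dirac's theorem for random graphs}, Random Structures Algorithms \textbf{41} (2012).

\bibitem{LR} J.~Lei and A.~Rinaldo, \emph{Consistency of spectral clustering in stochastic block models}, Ann. Statist. \textbf{43} (2015).

\bibitem{Muy} A.~M\"uyesser, \emph{Hamiltonicity of mildly pseudorandom regular graphs}, arXiv:2609.35766.

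\bibitem{PRR} Y.~Peng, V.~R\"odl and A.~Ruci\'nski, \emph{Holes in graphs}, Electron. J. Combin. \textbf{9} (2002).

\bibitem{SV} B.~Sudakov and V.~H.~Vu, \emph{Local resilience of graphs}, Random Structures Algorithms \textbf{33} (2008).

\bibitem{TY} K.~Tikhomirov and P.~Youssef, \emph{The spectral gap of dense random regular graphs}, Ann. Probab. \textbf{47} (2019).

\end{thebibliography}

\appendix

\section{Sharpness of the degree condition}\label{app:sharp}

The construction is a variant of the two-part example in the introduction of~\cite{DKLMPS}.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put $m=n/2$. For large even $m$ and $3\le j\le m/2$, there are $j$-regular graphs on $m$ vertices whose non-trivial eigenvalues are $O(\sqrt j)$ in absolute value~\cite{CGJ,TY}. Let $P$ and $Q$ be the adjacency matrices of such graphs of degrees $r+b$ and $r$, respectively. Let $G$ have adjacency matrix
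$$
\begin{pmatrix}P&Q\\Q&P\end{pmatrix}.
$$
The vectors that are constant on each half give the eigenvalues $2r+b$ and $b$. On their orthogonal complement the matrix has norm $O(\sqrt r)$, which is at most $b$ when $C_2$ is large. Hence $G$ is an $(n,2r+b,b)$-graph. As in the proof of Corollary~\ref{cor:hosts}, it is $(2r/n,b)$-bijumbled. Deleting the edges between the two halves leaves a disconnected spanning subgraph which is regular of degree $r+b=pn/2+\beta=(d+\lambda)/2$.
\end{proof}

\end{document}
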